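\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{Lemma}{Lemma}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\tr}{tr}

\title[Palindromes and Markov growth]{Palindromes and the Lyapunov exponents of Markov and Euclid trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Spalding and Veselov proved that the Lyapunov exponents of paths in the Markov tree fill the segment $[0,\ln\varphi]$, and that on the Markov-Hurwitz numbers the exponent is monotone and depends convexly on the Farey parameter. We give short self-contained proofs of both results. Convexity is reduced to the inequality $\|PQ\|\le\|P\|\,\|Q\|$ for two palindromic matrix products, and holds for the tree grown from any two positive definite matrices of any size.
\end{abstract}

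\maketitle

\section{Introduction}

In his work of 1879--80 on indefinite binary forms Markov \cite{Markov} was led to the equation
$$
x^2+y^2+z^2=3xyz.
$$
Its positive integer solutions grow from $(1,1,1)$ on a binary tree, each step replacing an entry $z$ by $3xy-z$. Since Frobenius it has been customary to match this tree with the Farey tree, whose rule is the {\it mediant} $\frac ab*\frac cd=\frac{a+c}{b+d}$. Every fraction $r\in[0,1]$ then labels a {\it Markov number} $m(r)$, starting with $m(\frac01)=m(\frac11)=1$ and $m(\frac12)=2$ (see \cite{Aigner}). The denominators of the fractions form the {\it Euclid tree} of triples $u+v=w$.

Spalding and Veselov \cite{SV} asked how fast these numbers grow along a given path. Follow the path in the Farey tree leading to $x\in[0,1]$, and let $w_n$ and $m_n$ be the denominator and the Markov number of its $n$-th fraction. Their {\it Lyapunov exponent} is
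\begin{equation}\label{def}
\Lambda(x)=\limsup_{n\to\infty}\frac{\ln w_n}{n}=\limsup_{n\to\infty}\frac{\ln\ln m_n}{n}
\end{equation}
(we check the second equality in Section 2). It is extended to $\mathbb RP^1$ by $\Lambda(1/x)=\Lambda(-x)=\Lambda(x)$. The first main result of \cite{SV} determines its range.

\begin{Theorem}\label{spectrum}
The set of values of $\Lambda$ on $\mathbb RP^1$ is $[0,\ln\varphi]$, where $\varphi=\frac{1+\sqrt5}{2}$.
\end{Theorem}

The second concerns the worst approximable irrationals. Let $F_0=(\frac01,\frac12)$, and obtain the list $F_{n+1}$ from $F_n$ by inserting the mediant between every two consecutive terms. The lists are increasing, and each rational in $[0,\frac12]$ eventually appears, in lowest terms. Attach a word $\omega(r)$ to each fraction by concatenation:
$$
\omega(\tfrac01)=(1,1),\qquad \omega(\tfrac12)=(2,2),\qquad \omega(r*s)=\omega(s)\,\omega(r)
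$$
whenever $r<s$ are consecutive in some $F_n$. The {\it Markov-Hurwitz numbers} are the periodic continued fractions
$$
x(r)=[\overline{\omega(r)}],\qquad\text{where}\quad [a_1,a_2,\dots]=\frac{1}{a_1+\frac{1}{a_2+\dots}}.
$$
Thus $x(\frac01)=\frac{\sqrt5-1}{2}$, $x(\frac12)=\sqrt2-1$ and $x(\frac13)=[\overline{2,2,1,1}]$. They form a set $\mathbb X$, which represents the classes of irrationals with Markov constant above $\frac13$.

\begin{Theorem}\label{main}
The function $r\mapsto\Lambda(x(r))$ is convex on $\mathbb Q\cap[0,\frac12]$. On $\mathbb X$ the exponent $\Lambda$ increases strictly, from $\frac12\ln(1+\sqrt2)$ at $\sqrt2-1$ to $\ln\varphi$ at $\frac{\sqrt5-1}{2}$.
\end{Theorem}

The main difficulty is the convexity. In \cite{SV} it is obtained by identifying $2\Lambda(x(\frac pq))$, with the help of Minkowski's question mark function, with the function $\frac1q\arcosh\frac32m(\frac pq)$ of Fock \cite{Fock}. The latter is convex because lengths of simple geodesics on a punctured hyperbolic torus extend to a norm on homology; see McShane and Rivin \cite{MR}, and also \cite{McShane,SorVes}.

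Proofs without this geometry are known. Bengoechea, Herrero and Imamo\=glu \cite{BHI} extended both theorems to modular functions by working with cycle integrals. O'Sullivan \cite{OS} studied the Vieta recursion on all the surfaces $x^2+y^2+z^2-xyz=D$ and proved convexity for $D<4$; he credits a closely related treatment of $D=0$ to Hines \cite{Hines}. These papers also contain finer results, which we do not recover.

Our proof of convexity needs no surface, trace identity, formula for eigenvalues or limiting process. If $U$ and $V$ are symmetric matrices, then so are the palindromes $(UV)^kU$ and $V(UV)^k$, and their product is $(UV)^{2k+1}$. Submultiplicativity of the norm for this product is exactly the convexity inequality at three consecutive Farey fractions. Monotonicity then comes from a single test vector.

The ingredients have a history. Trees of matrix products go back to Cohn \cite{Cohn}, and the factorisation of Christoffel words into two palindromes is classical (see \cite{Reut}). Hillar and Johnson \cite{HJ} used palindromes in positive definite letters to study positivity of eigenvalues. Simultaneous symmetrisation of $2\times2$ matrices, and the words $u(uv)^k$ and $(uv)^kv$, appear in work on the joint spectral radius (see \cite{Las} and \cite{MS} respectively). What seems to be new is their combination in Section 3. For Theorem \ref{spectrum} we keep the idea of \cite{SV} of switching between slow and fast growth, but apply it directly to the Euclid triples.

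\section{Farey tree and the Lyapunov spectrum}

A path in the Farey tree is a sequence of intervals starting with $I_0=[\frac01,\frac11]$, in which $I_{n+1}$ is one of the two parts into which the mediant of the endpoints cuts $I_n$. The intervals shrink to a point $x$. Let $u_n\le v_n$ be the denominators of the endpoints of $I_n$, so that the mediant has denominator $w_n=u_n+v_n$. There are two kinds of step:
$$
\text{\it slow: }\ (u_{n+1},v_{n+1})=(u_n,w_n),\qquad
\text{\it fast: }\ (u_{n+1},v_{n+1})=(v_n,w_n).
$$
In particular $w_0=2$, $w_1=3$, the sequence $w_n$ increases, and for $n\ge1$
\begin{equation}\label{fib}
w_{n+1}\le w_n+w_{n-1},\quad\text{with equality if the step from $n$ is fast.}
\end{equation}
An irrational $x$ has one path. A rational $x$ may have two, but along each of them $x$ is eventually an endpoint, so $w_n$ grows linearly and $\Lambda(x)=0$.

The two expressions in \eqref{def} agree by a crude form of an estimate of Zagier \cite{Zagier}. We have $m(r*s)=3m(r)m(s)-m'$, where $m'$ is the discarded entry of the previous triple (at the root $m'=1$). By induction the newest entry of a triple is its largest. As this entry is retained, $0<m'\le m(r)m(s)$, whence
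$$
2m(r)m(s)\le m(r*s)\le3m(r)m(s).
$$
Induction now gives $2^{q-1}\le m(\frac pq)\le3^{q-1}$, so $\ln\ln m_n=\ln w_n+O(1)$.

\begin{proof}[Proof of Theorem \ref{spectrum}]
By \eqref{fib} every path has $w_n\le2\varphi^n$, so $0\le\Lambda\le\ln\varphi$.

Given $c\in[0,\ln\varphi]$, make the step from $n$ fast if $w_n\le2e^{cn}$, and slow otherwise. We claim that for all $n$
\begin{equation}\label{two}
e^{cn}\le w_n\le2(n+1)e^{cn}.
\end{equation}
Let $k\le n$ be the last index with $w_k\le2e^{ck}$; it exists since $w_0=2$. The step from $k$ is fast and the later steps before $n$ are slow, so each of them adds $v_k$. Hence
$$
w_n=w_k+(n-k)v_k\le(n+1)w_k\le2(n+1)e^{cn}.
$$
Similarly, let $l\le n$ be the last index with $w_l\ge2e^{cl}$. The steps from $l+1,\dots,n-1$ are fast and $w_{l+1}\ge w_l$, so \eqref{fib} gives
$$
w_n\ge\varphi^{n-l-1}w_l\ge2\varphi^{-1}e^{cn}\ge e^{cn}.
$$
This proves \eqref{two}. Thus $\frac1n\ln w_n\to c$ along our path.
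\end{proof}

Write $\rho$ for the spectral radius and put
$$
M(a)=\begin{pmatrix}a&1\\1&0\end{pmatrix}.
$$
We shall need the value of $\Lambda$ at periodic continued fractions (cf. \cite{SV}).

\begin{Lemma}\label{periodic}
Let $x=[\overline{a_1,\dots,a_\ell}]$ with $\ell\ge2$. Then
$$
\Lambda(x)=\frac{\ln\rho(C)}{N},\qquad C=M(a_1)\cdots M(a_\ell),\quad N=a_1+\dots+a_\ell.
$$
\end{Lemma}

\begin{proof}
We use two textbook facts (see \cite[Section 6.7]{GKP}). For $j\ge2$ the convergent $[a_1,\dots,a_j]$ of $x$ is the mediant of $I_n$ with $n=a_1+\dots+a_j-2$, and its denominator is the top left entry of $M(a_1)\cdots M(a_j)$. Therefore $w_{iN-2}=(C^i)_{11}$. The entries of $C$ are positive, so $\frac1i\ln(C^i)_{11}\to\ln\rho(C)$. Since $w_n$ increases, $\frac1n\ln w_n\to\frac1N\ln\rho(C)$.
\end{proof}

\section{Palindromes and the Cohn tree}

In this section $A$ and $B$ are arbitrary real symmetric positive definite matrices of the same size. Following Cohn, grow a tree of matrices by
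\begin{equation}\label{cohn}
C(\tfrac01)=A,\qquad C(\tfrac12)=B,\qquad C(r*s)=C(s)\,C(r)
\end{equation}
for $r<s$ consecutive in some $F_n$, and set
$$
\psi\Big(\frac pq\Big)=\frac1q\ln\rho\Big(C\Big(\frac pq\Big)\Big).
$$

\begin{Lemma}\label{sym}
If $r<s$ are consecutive in $F_n$, then one change of basis makes both $C(r)$ and $C(s)$ symmetric and positive definite.
\end{Lemma}

\begin{proof}
This holds for $n=0$. Suppose that $U=C(s)$ and $V=C(r)$ have been made symmetric and positive definite. The two pairs at the next level are $(V,UV)$ and $(UV,U)$. Conjugating by $V^{1/2}$ and by $U^{-1/2}$ respectively turns them into $(V,\,V^{1/2}UV^{1/2})$ and $(U^{1/2}VU^{1/2},\,U)$.
\end{proof}

\begin{prop}\label{convex}
The function $\psi$ is convex on $\mathbb Q\cap[0,\frac12]$.
\end{prop}

\begin{proof}
Any three rationals of $[0,\frac12]$ lie in a common list $F_n$. So it is enough to prove the convexity inequality for three consecutive terms
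$$
t_-=\frac{p_-}{q_-}\ <\ t=\frac pq\ <\ t_+=\frac{p_+}{q_+}
$$
of $F_n$, since this makes the piecewise linear interpolation of $\psi|_{F_n}$ convex.

The fraction $t$ first appeared in some $F_{n-k}$, $k\ge0$, as the mediant of $r<s$. By Lemma \ref{sym} we may assume that $U=C(s)$ and $V=C(r)$ are symmetric. The neighbours $t_-$ and $t_+$ arise from $r$ and $s$ by taking the mediant with $t$ exactly $k$ times. Hence
\begin{equation}\label{vectors}
p_-+p_+=(2k+1)p,\qquad q_-+q_+=(2k+1)q,
\end{equation}
$$
C(t_-)=(UV)^kV,\qquad C(t)=UV,\qquad C(t_+)=U(UV)^k.
$$
The matrices $C(t_+)$ and $C(t_-)$ are similar to their cyclic rearrangements
$$
P=(UV)^kU,\qquad Q=V(UV)^k.
$$
These are palindromes in $U$ and $V$, so they are symmetric, and their Euclidean operator norms equal their spectral radii. As $PQ=(UV)^{2k+1}$, we get
\begin{equation}\label{key}
\rho(C(t))^{2k+1}=\rho(PQ)\le\|P\|\,\|Q\|=\rho(C(t_+))\,\rho(C(t_-)).
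\end{equation}
Take logarithms. By \eqref{vectors} the result reads
$$
\psi(t)\le\frac{q_-\psi(t_-)+q_+\psi(t_+)}{q_-+q_+},\qquad\text{where}\quad t=\frac{q_-t_-+q_+t_+}{q_-+q_+}.
$$
This is the required inequality.
\end{proof}

\section{Lyapunov exponents of the Markov-Hurwitz numbers}

We now prove Theorem \ref{main}. Take in \eqref{cohn} the positive definite matrices
$$
A=M(1)^2=\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad
B=M(2)^2=\begin{pmatrix}5&2\\2&1\end{pmatrix}.
$$
Then $C(r)$ is the product of the matrices $M(a)$ along the word $\omega(r)$. By induction $\omega(\frac pq)$ consists of $q-2p$ blocks $(1,1)$ and $p$ blocks $(2,2)$, so its entries add up to $2q$. Lemma \ref{periodic} gives
\begin{equation}\label{half}
\Lambda(x(r))=\tfrac12\psi(r),
\end{equation}
and the convexity follows from Proposition \ref{convex}.

Put $\sigma=1+\sqrt2$. Since $\rho(A)=\varphi^2$ and $\rho(B)=\sigma^2$, the values of \eqref{half} at $r=0$ and $r=\frac12$ are $\ln\varphi$ and $\frac12\ln\sigma$, as stated. The monotonicity of $\Lambda$ on $\mathbb X$ results from the next two lemmas.

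\begin{Lemma}\label{psi}
The function $\psi$ is strictly decreasing.
\end{Lemma}

\begin{proof}
As $\sigma^2=2\sigma+1$, the vector $e=(\sigma,1)^T$ satisfies
\begin{equation}\label{test}
Be=\sigma^2e,\qquad Ae=\sigma e+(0,1)^T.
\end{equation}
If $s=\frac pq<\frac12$, then $C(s)$ has $p$ factors $B$ and $q-2p\ge1$ factors $A$. Hence $C(s)e-\sigma^qe$ is a non-zero vector with non-negative entries. Pairing it with the positive left Perron eigenvector of $C(s)$ gives $\rho(C(s))>\sigma^q$, that is, $\psi(s)>\psi(\frac12)$. For $r<s<\frac12$ convexity now yields, with some $\theta\in(0,1)$,
$$
\psi(s)\le\theta\psi(r)+(1-\theta)\psi(\tfrac12)<\theta\psi(r)+(1-\theta)\psi(s),
$$
so $\psi(s)<\psi(r)$.
\end{proof}

\begin{Lemma}\label{order}
The function $r\mapsto x(r)$ is strictly decreasing.
\end{Lemma}

\begin{proof}
For $\omega(r)=(a_1,\dots,a_\ell)$ put $g_r(y)=[a_1,\dots,a_{\ell-1},a_\ell+y]$. This is a composition of maps $y\mapsto[a,a+y]$, each with derivative $(a^2+1+ay)^{-2}$. So $g_r$ is a strictly increasing contraction of $[0,1]$, and its fixed point is $x(r)$.

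Suppose that $r<s$ are consecutive in $F_n$ and $x(s)<x(r)$, as is the case for $n=0$. Each of the two maps moves points towards its fixed point, so
$$
g_s(g_r(x(s)))>g_s(x(s))=x(s),\qquad g_s(g_r(x(r)))=g_s(x(r))<x(r).
$$
The fixed point $x(r*s)$ of $g_{r*s}=g_s\circ g_r$ therefore lies strictly between $x(s)$ and $x(r)$. By induction $x$ decreases along every list $F_n$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Generalised Markov-Hurwitz sets}

Starting instead from the words $(a,a)$ and $(2a,2a)$, where $a$ is a positive integer, one obtains numbers $x(a,r)$ forming a set $\mathbb X_a$. These sets are treated in \cite{SV} by means of hyperbolic tori with a hole. The argument above covers them too.

\begin{Theorem}
For every positive integer $a$ the function $r\mapsto\Lambda(x(a,r))$ is convex, and $\Lambda$ increases strictly on $\mathbb X_a$.
\end{Theorem}

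\begin{proof}
The matrices $A=M(a)^2$ and $B=M(2a)^2$ are positive definite, being squares of invertible symmetric matrices. Lemma \ref{periodic} gives $\Lambda(x(a,r))=\psi(r)/(2a)$, which is convex by Proposition \ref{convex}. With $\sigma=a+\sqrt{a^2+1}$ and $e=(\sigma,1)^T$, the relations \eqref{test} become
$$
Be=\sigma^2e,\qquad Ae=\sigma e+\begin{pmatrix}(a-1)^2\sigma+a-1\\(a-1)\sigma+1\end{pmatrix}.
$$
The last vector is non-negative and non-zero, and $[\overline{2a}]<[\overline a]$. So the proofs of Lemmas \ref{psi} and \ref{order} apply unchanged.
\end{proof}

\section{Concluding remarks}

The Markov equation played no part in the proof of Theorem \ref{main}, but the link is easily restored. For the matrices of Section 4 the traces of $A$, $B$ and $BA$ are $3$, $6$ and $15$. The Cayley-Hamilton theorem gives
$$
\tr(U^2V)=\tr U\,\tr(UV)-\tr V,\qquad \tr(UV^2)=\tr V\,\tr(UV)-\tr U
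$$
for $U,V\in SL_2(\mathbb R)$, which is the Vieta rule for one third of the traces. Hence $\tr C(r)=3m(r)$ and $\psi(\frac pq)=\frac1q\arcosh\frac32m(\frac pq)$. Proposition \ref{convex} thus also proves the convexity of Fock's function on the rationals of $[0,\frac12]$.

Inequality \eqref{key} is an algebraic counterpart of the fact, used in \cite{MR}, that resolving the crossings of two geodesics shortens them. Since it holds for matrices of any size, one may ask how much of the finer theory of Fock's function, such as differentiability at irrational points \cite{OS,SorVes}, survives in higher dimensions.

\end{document}
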